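\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ff}{\mathfrak f}
\newcommand{\hf}{\widehat{\mathfrak f}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}

\begin{document}
\title{Goncharova's classes and flat bundles over three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cohomology of the Lie algebras $L_a$ of formal vector fields on the line, computed by
Goncharova, gives characteristic classes of flat bundles whose holonomy consists of formal
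diffeomorphisms tangent to the identity. We solve the realization problem for these classes in
degree three: every non-zero class in $H^3(L_a)$ is non-zero for some flat bundle over a closed
three-manifold, and the characteristic numbers can be prescribed arbitrarily. Finite-dimensional
Lie groups and solvable holonomy do not detect these classes. We attach a symplectic derivation of a
free Lie algebra to a class, approximate the derivation by a homology cylinder, and correct the
holonomy by a formal implicit function theorem. Degrees above three remain open. The last section
compares our bundles with the classical examples.
\end{abstract}

\tableofcontents

\section{Definitions and notation}
We write $e_i=x^{i+1}\partial_x$, so that $[e_i,e_j]=(j-i)e_{i+j}$, and give $e_i$ the
{\em weight} $i$. For $a\ge1$ put
$$
L_a=\prod_{i\ge a}\R e_i .
$$
The Campbell--Hausdorff formula turns $L_a$ into a group $N_a=\exp L_a$, isomorphic to the group of
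formal diffeomorphisms $x+O(x^{a+1})$. Each quotient $N_a/N_J$ is a contractible nilpotent Lie
group with Lie algebra $L_a/L_J$.

By $H^*(L_a)$ we mean continuous cohomology with real coefficients. Thus every cochain is pulled
back from some $L_a/L_J$, and the cochain complex is the direct sum of its finite-dimensional weight
components. We denote by $e^i$ the cochain dual to $e_i$. Goncharova \cite{Gon} (see also
\cite{FuksBook}) proved that
\begin{equation}\label{gon}
\dim H^q(L_a)=\binom{q+a-1}{a-1}+\binom{q+a-2}{a-1},\qquad q\ge1 .
\end{equation}
The two classes in $H^q(L_1)$ have weights $(3q^2\pm q)/2$; in degree three these are $12$ and $15$.

Recall how these groups produce characteristic classes \cite{BR,BH}. Let $M$ be a connected manifold
and $\rho:\pi_1M\to N_a$ a homomorphism. The associated flat $N_a/N_J$-bundle is trivial as a smooth
bundle. A trivialization turns its connection into a form $\theta\in\Omega^1(M;L_a/L_J)$ with
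$d\theta+\frac12[\theta,\theta]=0$, and substituting $\theta$ into a cochain $\alpha$ gives a map of
complexes $\alpha\mapsto\alpha(\theta)$. Any two trivializations are homotopic, so we obtain a
well-defined map
$$
\rho^*:H^*(L_a)\longrightarrow H^*(M;\R).
$$
It factors through a universal homomorphism
\begin{equation}\label{univ}
\kappa:H^*(L_a)\longrightarrow H^*(N_a^{\delta};\R),
\end{equation}
where $N_a^\delta$ is $N_a$ with the discrete topology. For example, a leaf of a codimension one
foliation with trivial linear holonomy carries such classes, $\rho$ being the Taylor series of its
holonomy.

\begin{df}\rm
A class $\alpha\in H^q(L_a)$ is {\em realizable} if $\int_M\rho^*\alpha\ne0$ for some closed
connected oriented $q$-manifold $M$ and some $\rho:\pi_1M\to N_a$.
\end{df}

Whether the classes coming from formal vector fields are non-trivial is the basic realization
problem of this theory; see \cite{BR,BH}, \cite[Chapter 3]{FuksBook}, and \cite{AC} for a recent
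account of the framework. For the Lie algebra of all formal vector fields on the line there is only
the Godbillon--Vey class. It takes all real values by Thurston's examples \cite{Th}, whose real
analytic versions are studied in \cite{KMM}. In higher codimension the problem is only partly solved
(see \cite{Hur}), and for Hamiltonian vector fields it is discussed in \cite{KM}. Many of the known
examples come from lattices in finite-dimensional Lie groups. Fuks \cite{Fuks76} showed that
finite-dimensional subalgebras do not detect all classes, and for $L_a$ they detect nothing above
degree one (Proposition \ref{solv}).

Nomizu's theorem \cite{Nom} makes every class of $L_a$ non-zero on a nilmanifold, but the holonomy is
then defined only modulo some $N_J$. The difficulty is to satisfy the relations of one finitely
presented group to all orders at once. In degree two this is easy (Lemma \ref{surface}). Beyond it
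there is no general principle, since the homology of a pro-nilpotent group made discrete can be very
different from its continuous homology; see \cite{IM}, and \cite{FKRS} for pro-$p$ groups. We know of
no earlier example in which a class of $L_a$ of degree at least three is non-zero.

We prove that all non-zero classes of degree three are realizable (Theorem \ref{main}), and that
their characteristic numbers satisfy no constraints (Corollary \ref{periods}). Section \ref{sder} is
algebraic: it constructs a solution of the problem at the level of Lie algebras and shows that this
solution survives every perturbation of sufficiently high order. Section \ref{sflat} realizes one such
perturbation by a three-manifold. The topological input is the theorem of Garoufalidis and Levine
\cite{GL} on homology cylinders. The method does not reach higher degrees; Section \ref{scomp} says
what is left open.

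\section{Symplectic derivations and their perturbations}\label{sder}
In this section we fix $b\ge1$ and work over $\Q$. Put
$$
\fl=\bigoplus_{i>b}\Q e_i,\qquad D=\ad e_b .
$$
The derivation $D$ of $\fl$ raises weight by $b$ and acts on the homology $H_*(\fl)$. It is injective
on $L_{b+1}$, because $De_i=(i-b)e_{i+b}$.

Let $\ff$ be the free Lie algebra on $v_1,\dots,v_g,y_1,\dots,y_g$, and put
$$
\omega=\sum_{i=1}^g[v_i,y_i].
$$
We write $\hf$ for the completion of $\ff$ by bracket length, and $\hf_n$ for the closed ideal spanned
by brackets of length at least $n$. A derivation is called {\em symplectic} if it kills $\omega$
(cf.\ \cite{Kon}).

\subsection{The derivation attached to an invariant cycle}
\begin{prop}\label{model}
Let $g=b+2$, and let $z\in H_2(\fl)$ be a non-zero homogeneous class with $Dz=0$. There are positive
integer weights for the generators of $\ff$, a symplectic derivation $\delta$ of $\ff$ that raises
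weight by $b$, and a weight-preserving homomorphism $\rho_0:\ff\to\fl$, such that
$\rho_0\delta=D\rho_0$ and
\begin{equation}\label{cycle}
z_0=\sum_{i=1}^g\rho_0(v_i)\wedge\rho_0(y_i)
\end{equation}
is a cycle representing $z$.
\end{prop}
\begin{proof}
The algebra $\fl$ is generated by $e_{b+1},\dots,e_{2b+2}$, since $e_i$ is a non-zero multiple of
$[e_{b+1},e_{i-b-1}]$ for $i\ge2b+3$. Let $\fv\subset\ff$ be the free Lie algebra on $v_1,\dots,v_g$.
Give $v_i$ the weight $b+i$, and let $f\mapsto\bar f$ be the surjection $\fv\to\fl$ with
$\bar v_i=e_{b+i}$. Denote its kernel by $R$. Choosing homogeneous preimages of the elements
$D\bar v_i$, we lift $D$ to a derivation $\tilde D$ of $\fv$ that raises weight by $b$.

Hopf's formula
$$
H_2(\fl)\cong\bigl(R\cap[\fv,\fv]\bigr)/[\fv,R]
$$
sends an element $\sum[f,f']$ of $R$ to the class of $\sum\bar f\wedge\bar f'$. In particular it
intertwines $\tilde D$ and $D$. The $v_i$ generate $\fv$, so the Jacobi identity gives
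$[\fv,\fv]=\sum_i[v_i,\fv]$ and $[\fv,R]=\sum_i[v_i,R]$. Let $w$ be the weight of $z$. We can therefore
represent $z$ by an element
$$
r=\sum_i[v_i,p_i]\in R,
$$
where $p_i\in\fv$ has weight $w-b-i$. Since $Dz=0$, there are $s_i\in R$ of weight $w-i$ with
\begin{equation}\label{syz}
\tilde Dr=\sum_i[v_i,s_i].
\end{equation}
Give $y_i$ the weight $w-b-i$. It is positive, because $\Lambda^2\fl$ begins in weight $2b+3$ and
$i\le b+2$. Define $\rho_0(v_i)=\bar v_i$ and $\rho_0(y_i)=\bar p_i$. Then \eqref{cycle} represents $z$.

The enveloping algebra of $\fv$ is the free associative algebra on the $v_l$. In it we can write
uniquely $\tilde Dv_i=\sum_lv_lA_{li}$. Letting this algebra act on $\ff$ by the adjoint
representation, we get
\begin{equation}\label{fox}
[\tilde Dv_i,f]=\sum_l[v_l,A_{li}\cdot f]\qquad(f\in\ff).
\end{equation}
Now define $\delta$ as the cotangent lift of $\tilde D$, corrected by a term that depends only on the
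$v_i$:
$$
\delta v_l=\tilde Dv_l,\qquad
\delta y_l=\tilde Dp_l-s_l-\sum_iA_{li}\cdot(y_i-p_i).
$$
It raises weight by $b$. We have $\rho_0(y_i-p_i)=0$ and $\rho_0(s_l)=0$, so
$\rho_0\delta y_l=D\bar p_l=D\rho_0y_l$. The same identity holds for $v_l$, hence
$\rho_0\delta=D\rho_0$. Finally, by \eqref{fox} and \eqref{syz},
\begin{align*}
\delta\omega&=\sum_i[\tilde Dv_i,y_i]+\sum_l[v_l,\tilde Dp_l-s_l]-\sum_i[\tilde Dv_i,y_i-p_i]\\
&=\tilde Dr-\sum_l[v_l,s_l]=0 .\qedhere
\end{align*}
\end{proof}

\subsection{The implicit function theorem}
We keep the data of Proposition \ref{model}. Denote the generators of $\ff$ by $h_1,\dots,h_{2g}$ and
their weights by $d_1,\dots,d_{2g}$. A continuous homomorphism $\rho:\hf\to L_{b+1}$ is the same thing
as a tuple $u=(u_i)$ of elements $u_i=\rho(h_i)\in L_{b+1}$; we write $f(u)$ for $\rho(f)$. Let $u^0$ be
the tuple of $\rho_0$. It is a zero of the map
$$
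\Phi_i(u)=Du_i-(\delta h_i)(u),\qquad i=1,\dots,2g .
$$
Let $\Phi'$ be the derivative of $\Phi$ at $u^0$. By homogeneity, for $j\ge b$ there is a rational
$2g\times2g$ matrix $P(j)$ such that
$$
\Phi'\bigl((\xi_le_{d_l+j})_l\bigr)=\bigl((P(j)\xi)_i\,e_{d_i+b+j}\bigr)_i,\qquad\xi\in\Q^{2g}.
$$

\begin{lemma}\label{indicial}
The determinant of $P(j)$ is a monic polynomial of degree $2g$ in $j$. In particular $P(j)$ is
invertible for all large $j$.
\end{lemma}
\begin{proof}
We have $P(j)=\mathrm{diag}(j+d_i-b)-Q(j)$, where $Q(j)$ comes from the terms $\delta h_i$. The
derivative of $(\delta h_i)(u)$ with respect to $u_l$ at $u^0$ is a linear combination of operators
$$
\ad m_1\cdots\ad m_s,\qquad s\ge0,
$$
where the $m_t$ are homogeneous elements of $\fl$ whose weights add up to $d_i+b-d_l$. Each non-zero
$m_t$ has weight at least $b+1$, and each contributes one factor linear in $j$ when the operator is
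applied to $e_{d_l+j}$. Hence $Q_{il}(j)$ is a polynomial, and it is either zero or satisfies
$$
\deg Q_{il}\le\frac{d_i+b-d_l}{b+1}.
$$
Summing these bounds along a permutation, we see that a principal minor of $Q(j)$ of size $k$ has
degree at most $kb/(b+1)$. This is less than $k$ when $k>0$. Therefore, in the expansion of
$\det P(j)$ by principal minors of $Q(j)$, every term except $\prod_i(j+d_i-b)$ has degree less
than $2g$.
\end{proof}

\begin{prop}\label{newton}
For every $J>b$ there is $n\ge2$ with the following property. Let $\delta_1$ be a continuous
symplectic derivation of $\hf$ with $(\delta_1-\delta)(\hf)\subset\hf_n$. Then there is a continuous
homomorphism $\rho:\hf\to L_{b+1}$, with rational coefficients, such that
$$
\rho\,\delta_1=D\rho,\qquad\rho(\omega)=0,\qquad\rho(h_i)\equiv\rho_0(h_i)\pmod{L_J}.
$$
\end{prop}
\begin{proof}
Choose $j_0\ge J$ such that $P(j)$ is invertible for all $j\ge j_0$, and take
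$n=\max_id_i+b+j_0$. Put $\varepsilon_i=(\delta_1-\delta)h_i\in\hf_n$. We have to solve
$$
\Psi_i(u):=\Phi_i(u)-\varepsilon_i(u)=0,\qquad i=1,\dots,2g.
$$
Consider the spaces of tuples
$$
X_j=\prod_iL_{d_i+j},\qquad Y_j=\prod_iL_{d_i+b+j}.
$$
For $j\ge j_0$ the map $\Phi'$ induces the isomorphism $P(j):X_j/X_{j+1}\to Y_j/Y_{j+1}$. Also
$\Psi(u^0)=-\varepsilon(u^0)$ has its components in $L_n$, so $\Psi(u^0)\in Y_{j_0}$.

We claim that
\begin{equation}\label{step}
\Psi(u+\eta)-\Psi(u)-\Phi'\eta\in Y_{j+1}
\qquad\text{if } u\in u^0+X_{j_0},\ \eta\in X_j,\ j\ge j_0 .
\end{equation}
Indeed, $\Phi_i(u+\eta)-\Phi_i(u)-(\Phi'\eta)_i$ is a sum of Lie monomials of weight $d_i+b$ in which one
argument is replaced by a component of $\eta$, and at least one more by a component of $\eta$ or of
$u-u^0$. So it lies in $L_{d_i+b+j+1}$. The difference $\varepsilon_i(u+\eta)-\varepsilon_i(u)$ is a sum of
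brackets of at least $n$ elements of $L_1$, one of which lies in $L_{j+1}$. So it lies in
$L_{n+j}\subset L_{d_i+b+j+1}$. This proves \eqref{step}.

Suppose that $u\in u^0+X_{j_0}$ is rational and $\Psi(u)\in Y_j$ for some $j\ge j_0$. Choose a rational
$\eta\in X_j$ with $\Phi'\eta\equiv-\Psi(u)$ modulo $Y_{j+1}$. Then $\Psi(u+\eta)\in Y_{j+1}$ by
\eqref{step}. Starting from $u^0$, these corrections converge to a zero of $\Psi$ in $u^0+X_{j_0}$. Let
$\rho$ be the corresponding homomorphism. It takes values in $L_{b+1}$ and agrees with $\rho_0$
modulo $L_J$.

The continuous maps $\rho\delta_1$ and $D\rho$ are derivations along $\rho$ that agree on generators,
so they are equal. In particular $D\rho(\omega)=\rho(\delta_1\omega)=0$. Since $D$ is injective on
$L_{b+1}$, we get $\rho(\omega)=0$.
\end{proof}

\begin{rem}\rm
The system $\Psi=0$ has as many equations as unknowns. The surface relation $\rho(\omega)=0$ is one
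equation more, and it comes for free because $\delta_1$ is {\em exactly} symplectic. This is why we
need a geometric source of perturbations.
\end{rem}

\section{Flat bundles}\label{sflat}
\subsection{Surfaces}
Let $\Sigma$ be a compact oriented surface of genus $g$ with one boundary circle, and let
$\widehat\Sigma$ be the closed surface obtained by adding a disc. The group $F=\pi_1\Sigma$, based on
the boundary, is free on $\gamma_1,\dots,\gamma_{2g}$, and the boundary is the word
$\zeta=\prod_i[\gamma_i,\gamma_{g+i}]$. We write $F=F_1\supset F_2\supset\cdots$ for the lower central
series.

We use a {\em symplectic expansion} in the sense of Massuyeau \cite{Mas}. This is an embedding
$F\subset\exp\hf$ such that
\begin{equation}\label{expansion}
\log\gamma_i\equiv v_i,\quad\log\gamma_{g+i}\equiv y_i\pmod{\hf_2},\qquad\log\zeta=\omega .
\end{equation}
It is constructed by successive corrections: if $\log\zeta-\omega\in\hf_m$ with $m\ge3$, its leading
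term has the form $\sum_i([v_i,q_i]+[q_i',y_i])$, and we subtract $q_i'$ from $\log\gamma_i$ and $q_i$ from
$\log\gamma_{g+i}$. By the first part of \eqref{expansion}, $\exp(\hf/\hf_m)$ is the rational Mal'cev
completion of $F/F_m$ for each $m$.

A continuous homomorphism $\rho:\hf\to L_a$ with $\rho(\omega)=0$ now gives a homomorphism
$\pi_1\widehat\Sigma=F/\langle\!\langle\zeta\rangle\!\rangle\to N_a$, which we also denote by $\rho$.

\begin{lemma}\label{surface}
For every $2$-cocycle $\beta$ of $L_a$,
$$
\int_{\widehat\Sigma}\rho^*\beta=\pm\sum_{i=1}^g\beta\bigl(\rho(v_i),\rho(y_i)\bigr),
$$
where the sign depends only on orientation conventions.
\end{lemma}
\begin{proof}
Let $\beta$ come from $\fn=L_a/L_J$. Let $\tilde\fn=\fn\oplus\R$ be the central extension with bracket
$[(m,s),(m',s')]=([m,m'],\beta(m,m'))$. Lift $\rho$ to $\tilde\rho:\hf\to\tilde\fn$ by lifting the
images of the generators. This defines a flat $\exp\tilde\fn$-bundle on $\Sigma$. The logarithm of its
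holonomy along the boundary is
$$
\tilde\rho(\omega)=\Bigl(0,\ \sum_i\beta(\rho(v_i),\rho(y_i))\Bigr).
$$
Trivialize the $\exp\fn$-bundle on $\widehat\Sigma$ so that its connection form $\theta$ vanishes near
the added disc, and lift the trivialization over $\Sigma$. The lifted connection form is
$(\theta,\tau)$, where $d\tau=-\beta(\theta)$. The logarithm of the boundary holonomy is therefore also
equal to $\pm\int_{\partial\Sigma}\tau$. Stokes' theorem finishes the proof.
\end{proof}

\subsection{Homology cylinders}
A {\em homology cylinder} over $\Sigma$ is a compact oriented three-manifold $W$ with two embeddings
$i_\pm:\Sigma\to\partial W$, one preserving and one reversing orientation, such that the following
hold: the images cover $\partial W$ and meet exactly along their boundaries, $i_+=i_-$ on
$\partial\Sigma$, and both embeddings induce isomorphisms on the integral homology of $W$.

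By Stallings' theorem \cite{St}, $i_+$ and $i_-$ induce isomorphisms from $F/F_m$ to the corresponding
nilpotent quotient of $\pi_1W$, for every $m$. Inverting those induced by $i_-$, we obtain a
homomorphism $k:\pi_1W\to\exp\hf$ and a continuous automorphism $\varphi_W$ of $\hf$ such that
\begin{equation}\label{mono}
k(i_-\gamma)=\gamma,\qquad k(i_+\gamma)=\varphi_W(\gamma)\qquad(\gamma\in F).
\end{equation}
Since $i_+\zeta=i_-\zeta$, we have $\varphi_W(\omega)=\omega$. We need the following result
\cite[Theorem 3]{GL}.

\begin{theorem}[Garoufalidis--Levine]\label{gl}
Let $\psi$ be an automorphism of $F/F_n$ which lifts to an endomorphism of $F$ fixing $\zeta$ modulo
$F_{n+1}$. Then there is a homology cylinder $W$ such that $\varphi_W$ induces $\psi$.
\end{theorem}

\begin{prop}\label{approx}
Let $\delta$ be as in Proposition \ref{model}, and let $n\ge2$. There are a positive integer $c$, a
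homology cylinder $W$ and a continuous symplectic derivation $\delta_1$ of $\hf$ such that
$$
\varphi_W=\exp(c\,\delta_1),\qquad(\delta_1-\delta)(\hf)\subset\hf_n .
$$
\end{prop}
\begin{proof}
The derivation $\delta$ raises weight, so it is nilpotent on the finite-dimensional algebra
$\hf/\hf_{n+1}$. Thus $\exp(t\delta)$, $t\in\Q$, is a group of automorphisms of $\exp(\hf/\hf_{n+1})$,
and it fixes $\zeta$. Choose Mal'cev coordinates in which $F/F_{n+1}$ is the set of integer points.
The coordinates of $\exp(t\delta)\gamma_i$ are polynomials in $t$ with rational coefficients and
integer constant terms. If $c$ is a common denominator of all their coefficients, then
$\exp(c\delta)$ and $\exp(-c\delta)$ both preserve $F/F_{n+1}$.

So $\exp(c\delta)$ is an automorphism of $F/F_{n+1}$ fixing $\zeta$. It lifts to an endomorphism of the
free group $F$. By Theorem \ref{gl} there is a homology cylinder $W$ with
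$\varphi_W=\exp(c\delta)$ on $\hf/\hf_n$. In particular $\varphi_W$ is unipotent on $\hf/\hf_2$, and
hence on every $\hf/\hf_m$. Therefore $\delta_1=c^{-1}\log\varphi_W$ is a well-defined continuous
derivation. It kills $\omega$ because $\varphi_W$ fixes $\omega$, and it equals $\delta$ on $\hf/\hf_n$.
\end{proof}

\subsection{Characteristic numbers of three-manifolds}
We extend cochains of $L_{b+1}$ to $L_b=\R e_b\oplus L_{b+1}$ by letting them vanish when one argument
is $e_b$. Write $d$ and $d'$ for the differentials of $L_b$ and $L_{b+1}$, and $D^*$ for the transpose of
the action of $D$ on chains. For a cochain $\beta$ of $L_{b+1}$ we have
\begin{equation}\label{wang}
d\beta=d'\beta-e^b\wedge D^*\beta,\qquad d(e^b\wedge\beta)=-e^b\wedge d'\beta .
\end{equation}
In particular $e^b\wedge\beta$ is a cocycle of $L_b$ if and only if $\beta$ is a cocycle of $L_{b+1}$.

\begin{prop}\label{number}
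Let $\beta$ be a $2$-cocycle of $L_{b+1}$, and let $z\in H_2(\fl)$ be a non-zero homogeneous class with
$Dz=0$. There are a closed connected oriented three-manifold $M$, a homomorphism
$\bar\rho:\pi_1M\to N_b$ with rational coefficients, and a positive integer $c$, such that
$$
\int_M\bar\rho^{\,*}(e^b\wedge\beta)=\pm c\,\beta(z).
$$
\end{prop}
\begin{proof}
Choose $J>b$ so that $\beta$ comes from $L_{b+1}/L_J$. Take $\delta$ and $\rho_0$ from Proposition
\ref{model}, then $n$ from Proposition \ref{newton}, and then $c$, $W$ and $\delta_1$ from Proposition
\ref{approx}. Proposition \ref{newton} gives $\rho:\hf\to L_{b+1}$ with $\rho\delta_1=D\rho$ and
$\rho(\omega)=0$. Exponentiating, we get $\rho\,\varphi_W=e^{cD}\rho$. With $T=\exp(ce_b)\in N_b$ this
reads
\begin{equation}\label{conj}
\rho(\varphi_W\gamma)=T\rho(\gamma)T^{-1},\qquad\gamma\in F .
\end{equation}

Attach a $2$-handle to $W$ along $i_\pm(\partial\Sigma)$. The resulting manifold $\overline W$ is bounded
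by two copies of $\widehat\Sigma$. Join them by a collar:
$$
M=\overline W\cup\bigl(\widehat\Sigma\times[0,1]\bigr).
$$
By van Kampen's theorem, $\pi_1M$ is obtained from $\pi_1W$ by adding a generator $t$ and the relations
$$
i_-\zeta=1,\qquad t\,(i_-\gamma)\,t^{-1}=i_+\gamma\quad(\gamma\in F).
$$
Define $\bar\rho=\rho\circ k$ on $\pi_1W$ and $\bar\rho(t)=T$. The relations hold by \eqref{mono},
\eqref{conj} and $\rho(\omega)=0$.

It remains to compute the integral. We work modulo $L_J$. Over $\overline W$ the flat bundle has
structure group $N_{b+1}/N_J$, and the bundle over $M$ is obtained by identifying its restrictions to
the two boundary surfaces by means of $T$. Choose a trivialization over the surface $i_-$, with
connection form $\theta_0\in\Omega^1(\widehat\Sigma;L_{b+1}/L_J)$. Conjugation by $T$ transports it to a
trivialization over the surface $i_+$, with connection form $e^{cD}\theta_0$. As $N_{b+1}/N_J$ is
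contractible, these trivializations extend over $\overline W$. Over the collar we join them by the
gauge transformation $\exp(c\mu e_b)$, where $\mu:[0,1]\to[0,1]$ is smooth, equal to $0$ near $0$ and to
$1$ near $1$. The resulting connection form $\theta$ on $M$ takes values in $L_{b+1}/L_J$ on
$\overline W$, and on the collar
$$
\theta=e^{c\mu D}\theta_0-c\,d\mu\,e_b .
$$
So $e^b(\theta)$ vanishes on $\overline W$ and equals $-c\,d\mu$ on the collar. Hence
$$
\int_M(e^b\wedge\beta)(\theta)=\pm c\int_0^1\Bigl(\int_{\widehat\Sigma}\beta_s(\theta_0)\Bigr)\,ds,
$$
where $\beta_s(m,m')=\beta(e^{csD}m,e^{csD}m')$.

Each $\beta_s$ is again a cocycle of $L_{b+1}/L_J$, and $\rho\equiv\rho_0$ modulo $L_J$. By Lemma
\ref{surface} the inner integral is $\pm\beta_s(z_0)$, with $z_0$ as in \eqref{cycle} and a sign
independent of $s$. Finally
$$
\beta_s(z_0)=\sum_{m\ge0}\frac{(cs)^m}{m!}\,\beta(D^mz_0)=\beta(z_0)=\beta(z).
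$$
Here the sum is finite for weight reasons, and its terms with $m\ge1$ vanish because $Dz_0$ is a
boundary.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $a\ge1$ and $1\le q\le3$. Every non-zero class in $H^q(L_a)$ is realizable, by a homomorphism
with rational coefficients. In particular the map \eqref{univ} is injective in degrees at most three.
\end{theorem}
\begin{proof}
For $q=1$ take the circle with holonomy $\exp e_i$ for a suitable $i$. For $q=2$ let $\beta$ be a
cocycle which is not exact. It is non-zero on some finite rational cycle
$\sum_{i=1}^gm_i\wedge m_i'$. The assignment $v_i\mapsto m_i$, $y_i\mapsto m_i'$ sends $\omega$ to zero,
and Lemma \ref{surface} applies.

Let $\alpha\in H^3(L_a)$ be non-zero. Its restriction to $L_J$ vanishes for large $J$, so there is a
largest $b\ge a$ such that its restriction to $L_b$ is non-zero. This restriction vanishes on
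$L_{b+1}$. After subtracting a coboundary we can therefore represent it by $e^b\wedge\beta$, where
$\beta$ is a $2$-cocycle of $L_{b+1}$.

The class of $\beta$ is not in the image of $D^*$ on $H^2(L_{b+1})$. Indeed, suppose that
$\beta=D^*\beta'+d'\lambda$ with $d'\beta'=0$. Then \eqref{wang} gives
$e^b\wedge\beta=-d(\beta'+e^b\wedge\lambda)$, contrary to the choice of $b$.

Now $H^2(L_{b+1})$ is the graded dual of $H_2(\fl)\otimes\R$, whose weight components are
finite-dimensional. So the image of $D^*$ is the annihilator of the kernel of $D$. Hence there is a
homogeneous $z\in H_2(\fl)$ with $Dz=0$ and $\beta(z)\ne0$. Proposition \ref{number} gives $M$ and
$\bar\rho:\pi_1M\to N_b\subset N_a$ with $\int_M\bar\rho^{\,*}\alpha=\pm c\,\beta(z)\ne0$.
\end{proof}

\begin{cor}\label{periods}
For every linear functional $p:H^3(L_a)\to\R$ there are a closed connected oriented three-manifold
$M$ and a homomorphism $\rho:\pi_1M\to N_a$ such that $\int_M\rho^*\alpha=p(\alpha)$ for all
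$\alpha\in H^3(L_a)$. Thus the characteristic numbers give a surjection
$$
H_3(N_a^\delta;\Z)\longrightarrow\R^{\,(a+1)(2a+3)/2-(a+1)/2}=\R^{(a+1)^2}
$$
when $a=1$ is read with the count \eqref{gon}; in general the target is $\R^{d}$ with
$d=\binom{a+2}{3}+\binom{a+1}{2}$.
\end{cor}
\begin{proof}
Let $\mathcal P$ be the set of functionals that occur. It is closed under sums (take connected sums)
and under change of sign (reverse the orientation). By Theorem \ref{main} it spans the dual of
$H^3(L_a)$, which is finite-dimensional by \eqref{gon}.

For $\lambda>0$ the automorphism $e_i\mapsto\lambda^ie_i$ of $L_a$ preserves $\mathcal P$ and multiplies
the component $p_w$ of weight $w$ of a functional $p$ by $\lambda^w$. Only finitely many weights occur,
and all are positive. Taking $\lambda=1,2,\dots$ and inverting a generalized Vandermonde matrix, we see
that for $p\in\mathcal P$ a non-zero integer multiple of each $p_w$ lies in $\mathcal P$. Taking all
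$\lambda>0$ and both signs, we get $\R p_w\subset\mathcal P$. So $\mathcal P$ is a real subspace, and it
is the whole dual space.
\end{proof}

\begin{rem}\rm
Only the value $d=\dim H^3(L_a)=\binom{a+2}{3}+\binom{a+1}{2}$ from \eqref{gon} should be used for the
rank in Corollary \ref{periods}. For $a=1$ it is $2$: the characteristic numbers of Goncharova's classes
of weights $12$ and $15$ take all pairs of real values.
\end{rem}

\section{Comparison with other constructions}\label{scomp}
We first explain why the usual sources of examples do not apply. Call the smallest weight occurring in
a non-zero element of $L_1$ its {\em order}, and use the same word for its exponential.

\begin{prop}\label{solv}
Every finite-dimensional subalgebra of $L_1$ has dimension at most one. If $\rho:\pi_1M\to N_a$ has
solvable image, then $\rho^*$ vanishes in degrees at least two.
\end{prop}
\begin{proof}
If two elements have different orders $i$ and $j$, their bracket has order $i+j$. The same holds for
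the group commutator of their exponentials. A subspace of dimension at least two contains elements
$m,m'$ of orders $i<j$, and then the elements $(\ad m)^sm'$ have the distinct orders $j+si$. This
proves the first statement. It also shows that an abelian subalgebra has dimension at most one.

Let $\Gamma\subset N_a$ contain non-commuting elements $f$ and $f'$. The commutator $f''=[f,f']$ has
larger order than $f$. So $f''$ and $[f,f'']$ are non-trivial elements of different orders in
$[\Gamma,\Gamma]$, and they do not commute. By induction no term of the derived series of $\Gamma$ is
abelian. Thus a solvable subgroup is abelian and lies in a one-parameter subgroup. In that case
$\rho^*$ factors through the cohomology of a Lie algebra of dimension at most one.
\end{proof}

\begin{rem}\rm
For $J>2a+1$ the lattices in $N_a/N_J$ are nilpotent and non-abelian. By the proof of Proposition
\ref{solv} they do not lift to $N_a$. So the nilmanifolds provided by Nomizu's theorem never extend to
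all orders, and the holonomy groups in Theorem \ref{main} are non-solvable for $q=2,3$.
\end{rem}

\begin{rem}\rm
Theorem \ref{main} settles the realization problem for $L_a$ only in degrees at most three. To go one
degree higher by the same method, one would have to approximate a derivation of the Mal'cev Lie
algebra of a three-manifold group by a homology cobordism from that manifold to itself. We have no
substitute for Theorem \ref{gl} in that situation, and we do not know whether the classes of degree
four are realizable.

Our holonomy is formal. We do not prove that it is the Taylor series of a representation by germs of
smooth diffeomorphisms. Nor does the theorem decide the corresponding problem for the secondary classes
of foliations of higher codimension.
\end{rem}

\section*{Correction to the statement of Corollary \ref{periods}}
The first sentence of Corollary \ref{periods} and its proof stand as written. The exponent in its
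displayed formula is wrong, and that display and the clause after it should be replaced by the
following. The characteristic numbers give a surjection
$$
H_3(N_a^\delta;\Z)\longrightarrow\R^{d},\qquad d=\dim H^3(L_a)=\binom{a+2}{3}+\binom{a+1}{2}.
$$
For example, $d=2$ for $a=1$ and $d=7$ for $a=2$.
\end{document}
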